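# A reverse affine isoperimetric inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how small the largest affine area of a convex subset of a convex body can be, given the volume of the body. In three dimensions we show that it is at least $2\sqrt2/3=0.942\ldots$ times its value for a tetrahedron of the same volume. We remove this factor for cones and for polytopes with at most five facets, but not in general. In every dimension the simplex is a strict local minimizer.

## §1. Introduction

This paper concerns the reverse form of the affine isoperimetric inequality. The *affine area* of a convex body $L\subset\mathbf R^d$ is

$$\Omega(L)=\int_{\partial L}\mathcal K^{1/(d+1)}\,dA, \tag{1.1}$$

where $\mathcal K$ is the Gauss curvature, defined almost everywhere. It vanishes on polytopes, so a lower bound by the volume can only hold for the monotone envelope

$$A(K)=\max\{\Omega(L)\mid L\subset K,\ L\text{ a convex body}\}. \tag{1.2}$$

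The maximum exists because $\Omega$ is upper semi-continuous [13]. The ratio

$$A(K)^{d+1}/|K|^{d-1} \tag{1.3}$$

is affine invariant, and by the affine isoperimetric inequality it is largest for ellipsoids. The reverse problem is to find its minimum.

In the plane the problem was solved by Bárány [3, 4]. He showed that (1.3) determines the exponential rate of the probability that many random points of $K$ are in convex position, and that it is smallest for triangles. Whether simplices are extremal for $d\ge3$ is not known. Giladi, Huang, Schütt and Werner [7] bounded (1.3) from below in terms of the isotropic constant, up to an unspecified absolute constant. Sheng, Trudinger and Wang [17] studied the regularity of the maximizers in (1.2) for $d=3$.

For $d=3$ the best explicit bound known to us comes from the largest inscribed ellipsoid and Ball's volume ratio theorem [2]. It is $A(K)^2\ge(2\pi^2/\sqrt3)|K|$, with constant $11.39\ldots$ . Let $v=1.01494\ldots$ denote the volume of the regular ideal tetrahedron in hyperbolic space. Our main result is the following (Theorems 4.2 and 5.1).

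**Theorem A.** *Every convex body $K\subset\mathbf R^3$ satisfies*

$$A(K)^2\ \ge\ \frac89\cdot\frac{2\pi^2}{v}\,|K|, \tag{1.4}$$

*and every tetrahedron $T$ satisfies*

$$A(T)^2=\frac{2\pi^2}{v}\,|T|. \tag{1.5}$$

Thus the optimal constant lies between $17.28$ and $19.45$. When $|K|=|T|$, the estimate $A(K)\ge0.765\,A(T)$ given by ellipsoids improves to $A(K)\ge0.942\,A(T)$. We have not been able to remove the factor $8/9$ in general, so the extremality of the tetrahedron remains open. We do obtain the sharp constant in the following cases (Theorem 4.2).

**Theorem B.** *If $K\subset\mathbf R^3$ is a cone over a planar convex body, or a polytope with at most five facets, then $A(K)^2\ge(2\pi^2/v)|K|$.*

The same inequality holds for centrally symmetric bodies, since for these Ball's theorem already gives the constant $2\pi^2$. The sharp inequality also holds near the simplex, in all dimensions.

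**Theorem C.** *Let $T\subset\mathbf R^d$ be a simplex, $d\ge2$. If $K$ is sufficiently close to $T$ in the Hausdorff metric and is not a simplex, then the ratio (1.3) is strictly larger for $K$ than for $T$.*

In Section 2 we replace the constraint $L\subset K$ by a penalty. The maximizers are then smooth, by the regularity theory of Trudinger and Wang [18], and have nonnegative affine mean curvature. In Section 3 we recover their conormal from the affine mean curvature by a logarithmic potential. This expresses $A(K)$, for a polytope $K$, as a cubic form in the facet normals whose coefficients are hyperbolic volumes.

The main step is in Section 4, where we bound every such cubic form by the squared volume of a polytope given by Minkowski's theorem. We pass to an extremal polytope, whose Euler equation involves the centroids of its facets, and test this equation against the sections parallel to one facet. Formula (1.5) is proved in Section 5 and Theorem C in Section 6.

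## §2. The penalized problem

We write $h_K$ for the support function of $K$, and refer to [16] for mixed volumes and Minkowski's theorems.

Where $\partial L$ is the graph of a convex function $u$, the integral (1.1) equals $\int(\det\partial^2u)^{1/(d+1)}$, where $\partial^2u$ is the almost everywhere defined Hessian. This functional is concave in $u$. Consequently Steiner symmetrization does not decrease $\Omega$; see [9].

From here through Section 5 we take $d=3$. The affine isoperimetric inequality then reads $\Omega(L)^2\le12\pi|L|$. We use the following local results from [18], numbered as in its arXiv version.

**Lemma 2.1.** *Let $u$ be convex and Lipschitz near a closed disc $\overline B\subset\mathbf R^2$, and let $f\in L^\infty(B)$. Suppose that $u$ maximizes*

$$\int_B(\det\partial^2w)^{1/4}-\int_Bfw$$

*among convex functions $w$ which agree with $u$ outside $B$.*

*(i) If a supporting plane meets the graph of $u$ in more than one point, then the contact set has no exposed point over $B$.*

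*(ii) If $u$ is strictly convex and $f\in C^\alpha$, then $u\in C^{4,\alpha}(B)$ and $D^2u>0$.*

*(iii) If in addition $f\le0$, then $\det D^2u\le C$ on the concentric disc of half the radius, with $C$ depending only on $B$ and the Lipschitz norm of $u$.*

Part (i) is the first step in the proof of [18, Theorem 8.4]. Part (ii) is contained in Theorems 4.2, 6.1 and 6.2 there, and part (iii) is Lemma 4.1 with Remark 4.1.

We also recall some classical formulae [6, 12]. Let $\partial L$ be smooth and uniformly convex, with outer unit normal $N$ and affine mean curvature $H$. Under a normal variation $\varphi N$,

$$\delta\Omega=\frac32\int_{\partial L}H\varphi\,dA. \tag{2.1}$$

Let $\nu=\mathcal K^{-1/4}N$ be the conormal, and let $*$ be the Hodge operator of the second fundamental form. Then

$$-d*d\nu=2HN\,dA,\qquad dx=\nu\times*d\nu,\qquad \Omega(L)=\int\det(\nu,\nu_{\xi_1},\nu_{\xi_2})\,d\xi_1d\xi_2, \tag{2.2}$$

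where $\xi_1,\xi_2$ are positively oriented coordinates.

Now let

$$K=\{x\mid n_k\cdot x\le b_k,\ k=1,\dots,r\}$$

be a polytope with unit facet normals $n_k$ and $b_k=h_K(n_k)>0$. Fix a smooth convex function $\beta$ which vanishes on $(-\infty,0]$ and is positive elsewhere. For $0<\varepsilon<1$ put

$$\psi_k(x)=\varepsilon^{-1}\beta(n_k\cdot x-b_k),\qquad\psi=\sum_k\psi_k,\qquad J_\varepsilon(L)=\Omega(L)-\frac34\int_L\psi .$$

**Lemma 2.2.** *The functional $J_\varepsilon$ has a maximizer among convex bodies. Every maximizer $L_\varepsilon$ is smooth and uniformly convex, and satisfies*

$$2H=\psi,\qquad\int_{\partial L_\varepsilon}\psi\,x\cdot N\,dA=2\Omega(L_\varepsilon). \tag{2.3}$$

*Along a sequence $\varepsilon\to0$, we have $\Omega(L_\varepsilon)\to A(K)$, and $L_\varepsilon$ converges to a convex body $L\subset K$ with $C^1$ boundary.*

*Proof.* Since $\psi=0$ on $K$, we have $\sup J_\varepsilon\ge A(K)$. If $J_\varepsilon(L)\ge A(K)/2$, the affine isoperimetric inequality gives

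$$|L|\ge c,\qquad\int_L\varepsilon\psi\le C\varepsilon|L|^{1/2}, \tag{2.4}$$

with positive constants independent of $\varepsilon$. Now $\varepsilon\psi\ge c|x|-C$, and $\int_L|x|\ge c|L|\max_L|x|$ by convexity. So all such bodies lie in a fixed ball, and upper semi-continuity gives a maximizer.

By (2.4), every limit $L$ of maximizers as $\varepsilon\to0$ is a convex body in $K$. Along the corresponding sequence,

$$A(K)\le\liminf\Omega(L_\varepsilon)\le\limsup\Omega(L_\varepsilon)\le\Omega(L)\le A(K).$$

Near any boundary point, $L_\varepsilon$ lies above the graph of a Lipschitz convex function $u$ in suitable coordinates. If $w$ is a competitor as in Lemma 2.1, then $u+t(w-u)$ also defines a convex body for $0\le t\le1$. Using the concavity of the affine area and letting $t\to0$, we find that $u$ satisfies the hypothesis of Lemma 2.1 with

$$f(y)=-\tfrac34\psi(y,u(y))\le0.$$

Every face of $L_\varepsilon$ has an exposed point, so by (i) every face is a single point. By (ii), the boundary is $C^{4,\alpha}$ and uniformly convex. Then (2.1) gives $2H=\psi$, and Schauder theory gives smoothness. The second identity in (2.3) is the first variation under dilations, as $\Omega$ is homogeneous of degree $3/2$.

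Finally, by (iii) the Gauss curvature of $\partial L_\varepsilon$ is bounded uniformly along the sequence. Hence the curvature measure of $\partial L$ has bounded density. By Aleksandrov's theorem [1], a closed convex surface in $\mathbf R^3$ with this property is $C^1$. $\square$

## §3. Affine area and hyperbolic volume

Let $\mathcal D$ be the Bloch–Wigner dilogarithm. It is continuous on the Riemann sphere, vanishes at $\infty$, and satisfies

$$d\mathcal D=\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z .$$

For distinct $p,q,s\in\mathbf C$ put

$$\gamma(p,q,s)=\mathcal D\Big(\frac{p-q}{s-q}\Big).$$

The function $\gamma$ is alternating, and $|\gamma|\le v$. Moreover

$$\gamma(p_2,p_3,p_4)-\gamma(p_1,p_3,p_4)+\gamma(p_1,p_2,p_4)-\gamma(p_1,p_2,p_3) \tag{3.1}$$

is the signed volume of the ideal tetrahedron with vertices $p_1,\dots,p_4$. Its absolute value is at most $v$, with equality for the regular tetrahedron [14, 19].

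The next lemma is a form of Goncharov's evaluation of the Chow dilogarithm on the projective line [8].

**Lemma 3.1.** *Let $\partial L$ be smooth and uniformly convex. Identify it with $\mathbf C\cup\{\infty\}$ by an orientation preserving map which is conformal for the second fundamental form. Put $d\mu=2HN\,dA$. Then*

$$\Omega(L)=\frac1{16\pi^2}\iiint\gamma(p,q,s)\,\det\big(d\mu(p),d\mu(q),d\mu(s)\big). \tag{3.2}$$

*Proof.* The form $\omega=d\log|z|\wedge d\log|z-1|$ is integrable and has integral zero. The formula for $d\mathcal D$ gives $d*d\mathcal D=-2\omega$. Therefore

$$\int_{\mathbf C}\log|z-w|\;\omega(z)=-\pi\mathcal D(w),$$

because the two sides are bounded, have the same Laplacian and vanish at infinity. With $G_p=-\frac1{2\pi}\log|z-p|$, an affine change of variable gives

$$\int_{\mathbf C}G_p\,dG_q\wedge dG_s=\frac{\gamma(p,q,s)}{8\pi^2}. \tag{3.3}$$

By (2.2), $\mu$ has total mass zero and $\nu=\nu_0+\int G_p\,d\mu(p)$ for a constant vector $\nu_0$. We substitute this into the last formula of (2.2). The constant contributes nothing, by Stokes' theorem. The remaining integrand is

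$$\frac12\iiint G_p\,dG_q\wedge dG_s\,\det\big(d\mu(p),d\mu(q),d\mu(s)\big).$$

Fubini's theorem applies, since

$$\int|G_p|\,|dG_q\wedge dG_s|\le C\big(1+\big|\log|q-s|\big|+\log^+|p-q|\big)$$

and $\mu$ has a smooth density on the sphere. So (3.2) follows from (3.3). $\square$

We call an alternating array $g=(g_{ijk})_{1\le i,j,k\le r}$ *admissible* if the numbers

$$f_{ijkl}=g_{jkl}-g_{ikl}+g_{ijl}-g_{ijk}$$

all satisfy $|f_{ijkl}|\le1$. A system $a=(a_1,\dots,a_r)$ of vectors in $\mathbf R^3$ is *balanced* if $\sum a_k=0$. We define

$$V_g(a)=\sum_{i<j<k}\det(a_i,a_j,a_k)\,g_{ijk}. \tag{3.4}$$

**Lemma 3.2.** *For every polytope $K$ there exist an admissible array $g$ and a balanced system $a_k=m_kn_k$, with $m_k\ge0$, such that*

$$\sum_kh_K(a_k)=2A(K),\qquad V_g(a)=\frac{8\pi^2}{3v}A(K). \tag{3.5}$$

*Proof.* Take the sequence of Lemma 2.2, and let $\sigma_k=\psi_k\,dA$ on $\partial L_\varepsilon$. By (2.3), $\mu=\sum N\sigma_k$.

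The measure $\sigma_k$ is supported in the cap $\partial L_\varepsilon\cap\{n_k\cdot x\ge b_k\}$. Any limit of points of this cap lies in $L\cap\{n_k\cdot x=b_k\}$. At such a point $n_k$ is the only outer normal of $L$, because $\partial L$ is $C^1$. Hence

$$N\to n_k,\qquad x\cdot N\to b_k\qquad\text{uniformly on the }k\text{-th cap}. \tag{3.6}$$

By (2.3) the masses of the $\sigma_k$ are therefore bounded. Passing to a subsequence, they converge to numbers $m_k$ with $\sum m_kb_k=2A(K)$. Since $\mu$ has total mass zero, $\sum m_kn_k=0$.

Normalize each $\sigma_k$ to a probability measure, using any smooth probability measure in its place if $\sigma_k=0$. Let $g^\varepsilon_{ijk}$ be the mean of $\gamma/v$ with respect to the product of the $i$-th, $j$-th and $k$-th of these measures. The array $g^\varepsilon$ is bounded, and it is admissible by (3.1). Along a further subsequence it converges to an admissible $g$. By (3.6), formula (3.2) becomes in the limit

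$$A(K)=\frac{6v}{16\pi^2}V_g(a).\qquad\square$$

The system in Lemma 3.2 spans $\mathbf R^3$, since $V_g(a)>0$. Substituting (3.5), we obtain for any $\kappa>0$ the implication

$$V_g(a)\,|K|\le\kappa\Big(\frac13\sum_kh_K(a_k)\Big)^3\quad\Longrightarrow\quad A(K)^2\ge\frac{9\pi^2}{\kappa v}\,|K|. \tag{3.7}$$

## §4. An inequality for polytopes

Let $a$ be a balanced system spanning $\mathbf R^3$. By Minkowski's existence theorem there is a polytope $M=M(a)$, unique up to translation, with surface area measure $\sum_{a_k\ne0}|a_k|\,\delta_{a_k/|a_k|}$. Minkowski's inequality states that for every convex body $P$,

$$|M|^2|P|\le\Big(\frac13\sum_kh_P(a_k)\Big)^3, \tag{4.1}$$

with equality when $P$ is homothetic to $M$.

**Theorem 4.1.** *For every admissible $g$ and every balanced system $a$ spanning $\mathbf R^3$,*

$$V_g(a)\le\frac{81}{16}\,|M(a)|^2. \tag{4.2}$$

*If $r\le5$, the constant may be replaced by $9/2$.*

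The proof uses two lemmas. Write $a_k=(a_k',c_k)\in\mathbf R^2\times\mathbf R$, and put $[i,j]=\det(a_i',a_j')$. Let $M'$ be the convex polygon whose edges are given by the outer normals $a_k'$, with lengths $|a_k'|$. The form $V_g$ is linear in the $c_k$, namely

$$V_g(a)=\sum_kc_k\phi_k,\qquad\phi_k=\sum_{i<j}[i,j]\,g_{kij}. \tag{4.3}$$

The first lemma rests on the cyclic order of the sides of a polygon, in the spirit of the calibration of Burago and Ivanov [5].

**Lemma 4.1.** *Let $Q\subset\mathbf R^2$ be a nonempty compact convex set, and put $\lambda_k=h_Q(a_k')$. Then for every index $l$,*

$$\Big|\sum_k\lambda_k(\phi_k-\phi_l)\Big|\le2|M'|\sum_k\lambda_k. \tag{4.4}$$

*Proof.* Since $\sum_i[i,j]=0$, we have $\phi_k-\phi_l=\sum_{i<j}[i,j]f_{lkij}$. Hence

$$\sum_k\lambda_k(\phi_k-\phi_l)=\sum_{i<j<k}\Delta_{ijk}f_{lijk},\qquad\Delta_{ijk}=\lambda_i[j,k]+\lambda_j[k,i]+\lambda_k[i,j].$$

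Triples containing a zero vector $a_k'$ have $\Delta_{ijk}=0$ and may be omitted. Number the other vectors in counterclockwise order. For $i<j<k$, at most one of the three coefficients in the relation

$$[j,k]\,a_i'+[k,i]\,a_j'+[i,j]\,a_k'=0$$

is negative. The sublinearity of $h_Q$ therefore gives $\Delta_{ijk}\ge0$.

The coefficient of $\lambda_k$ in $\sum\Delta_{ijk}$ is the sum of $[i,j]$ over all pairs such that $k,i,j$ are in cyclic order. By the area formula for a polygon, this equals $2|M'|$. Since $|f|\le1$, we obtain (4.4). $\square$

Next we relate $M'$ to the horizontal sections of $M$; compare [15], where such sections are used to study projection bodies. Suppose that the $a_k$ are nonzero and have distinct directions, so that $a_k$ belongs to a facet $F_k$ of area $|a_k|$. Suppose also that $|M|=1$ and that $x_3$ ranges over $[0,\ell]$ on $M$.

Let $M_t\subset\mathbf R^2$ be the section at height $t$, and let $s_k$ be the height of the centroid of $F_k$. Put

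$$S=\int_Mx_3,\qquad e_k(t)=h_M(a_k)-c_kt-h_{M_t}(a_k').$$

Thus $e_k(t)$ is the minimum of $h_M(a_k)-a_k\cdot x$ over the points of $M$ at height $t$. It is nonnegative, and it vanishes when $F_k$ contains a point of height $t$.

**Lemma 4.2.** *For $0\le t\le\ell$,*

$$\sum_k\big(h_{M_t}(a_k')+e_k(t)\big)=3,\qquad\sum_k\big(h_{M_t}(a_k')+e_k(t)\big)s_k=4S-t. \tag{4.5}$$

*Moreover,*

$$|M'|+\sum_k\int_0^{s_k}e_k(t)\,dt=3S. \tag{4.6}$$

*Proof.* Let $z=(0,0,t)$. The $k$-th bracket in (4.5) is the flux of $x-z$ through $F_k$, and this field has constant normal component on $F_k$. So (4.5) is the divergence theorem for the fields $x-z$ and $x_3(x-z)$.

For a facet which is not horizontal, let $l_k(s)$ be the length of its section at height $s$. Then $\int l_k=|a_k'|$, and $l_k/|a_k'|$ is the probability density of the height on $F_k$. In particular $M'$ is a translate of the Minkowski integral $\int_0^\ell M_s\,ds$. Writing $V_2$ for the mixed area, we obtain

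$$|M'|=2\iint_{t<s}V_2(M_s,M_t)\,dt\,ds=\sum_k\frac1{|F_k|}\int_{F_k}\int_0^{x_3}h_{M_t}(a_k')\,dt\,dA .$$

Horizontal facets contribute zero to the last sum.

Now substitute $h_{M_t}(a_k')=h_M(a_k)-c_kt-e_k(t)$. Since $e_k$ vanishes on the range of heights of $F_k$, we have $\int_0^{x_3}e_k=\int_0^{s_k}e_k$ for all $x\in F_k$. The other terms add up to

$$\int_{\partial M}\Big(x_3\,x\cdot N-\frac12x_3^2N_3\Big)dA=4S-S.$$

This proves (4.6). $\square$

*Proof of Theorem 4.1.* Suppose that one of the two assertions fails. Take the least $r$ for which it fails, and fix an admissible $g$ for which it does so.

*Step 1: an extremal system.* A linear map with positive determinant, applied to all the $a_k$, multiplies both $V_g(a)$ and $|M(a)|^2$ by that determinant. By John's theorem we may therefore restrict to systems for which $M(a)$ lies between two fixed concentric balls. For these, $\sum|a_k|$ is bounded. By Blaschke's selection theorem and the weak continuity of surface area measures, the ratio $V_g(a)/|M(a)|^2$ attains its supremum $\kappa>9/2$ at some system $a$. We normalize so that $|M|=1$.

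Suppose that $a_i=\alpha b$ and $a_j=(1-\alpha)b$ for some $i\ne j$ and $0\le\alpha\le1$. Replace these two vectors by $b$, and give the new index the coefficients $\alpha g_{ikl}+(1-\alpha)g_{jkl}$. The new array is admissible, and $V_g$ and $M$ are unchanged. This contradicts the minimality of $r$. So the $a_k$ are nonzero and have distinct directions.

*Step 2: the Euler equation.* Let $p_k$ be the centroid of $F_k$, and let $\dot a$ be any balanced system. The polytope

$$P_\tau=\{x\mid(a_k+\tau\dot a_k)\cdot(x-p_k)\le0\text{ for all }k\}$$

is obtained by tilting each facet about its centroid. Hence $|P_\tau|=1+o(\tau)$. From (4.1),

$$V_g(a+\tau\dot a)\le\kappa\,|M(a+\tau\dot a)|^2\le\kappa\Big(1+\tau\sum_k\dot a_k\cdot p_k+o(\tau)\Big).$$

Equality holds at $\tau=0$, and $\tau$ may have either sign. So the derivative of $V_g$ in the direction $\dot a$ equals $\kappa\sum\dot a_k\cdot p_k$.

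Choose any facet, call it $F_1$, and rotate and translate $M$ so that $F_1\subset\{x_3=0\}$ and $M\subset\{x_3\ge0\}$. Take $\dot a_k=(0,0,1)=-\dot a_1$, with the other $\dot a_i$ zero. By (4.3),

$$\phi_k-\phi_1=\kappa s_k\qquad\text{for all }k. \tag{4.7}$$

Put $D=2|M'|/\kappa>0$. Lemma 4.1 with $l=1$ now gives

$$\sum_kh_Q(a_k')(s_k-D)\le0 \tag{4.8}$$

for every $Q$. If $Q$ is the unit disc, Lemma 4.1 with arbitrary $l$ also gives $\sum|a_k'|(s_l-s_k-D)\le0$. Adding this to (4.8), we find

$$s_l\le2D\qquad\text{for all }l. \tag{4.9}$$

*Step 3: testing against sections.* Take $Q=M_t$ in (4.8). By (4.5),

$$4S-t-3D\le\sum_ke_k(t)(s_k-D),\qquad0\le t\le\ell. \tag{4.10}$$

By (4.6), $|M'|\le3S\le3\ell$. Since $\kappa>9/2$, it follows that $\frac34D\le\ell$.

Let $0\le t\le\frac34D$. The terms of (4.10) with $s_k\le t$ are nonpositive, and we estimate the others by (4.9). This gives

$$4S-t-3D\le D\sum_{k:\,s_k>t}e_k(t).$$

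Integrate over $0\le t\le\frac34D$ and use (4.6). We obtain

$$3DS-\frac94D^2-\frac9{32}D^2\le D\,(3S-|M'|).$$

The terms in $S$ cancel, leaving $|M'|\le\frac{81}{32}D$. That is, $\kappa\le81/16$, which rules out a counterexample to the first assertion.

If $r\le5$, then $M$ is combinatorially a tetrahedron, a quadrilateral pyramid or a triangular prism. In each case some facet meets all the others, and we take it as $F_1$. Then $e_k(0)=0$ for all $k$, so (4.10) gives $4S\le3D$. Hence $|M'|\le3S\le\frac94D$. That is, $\kappa\le9/2$, again a contradiction. $\square$

**Theorem 4.2.** *Inequality (1.4) and Theorem B hold.*

*Proof.* Let $K$ be a polytope. By Theorem 4.1 and (4.1), the hypothesis of (3.7) holds with $\kappa=81/16$. If $K$ has at most five facets, it holds with $\kappa=9/2$. This gives (1.4) for polytopes, and the second case of Theorem B. Since $A$ is monotone, (1.4) extends to all convex bodies by approximation from inside.

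For the same reason it suffices to treat cones over polygons. Both sides of (3.5) are unchanged by translating $K$, so after an affine map we may take $K$ to have apex $0$ and base $Q\times\{-1\}$. Give the base the index 1. In Lemma 3.2 we then have

$$a_1=(0,-m_1),\qquad c_k=h_Q(a_k')\ \ (k\ge2),\qquad\sum_kh_K(a_k)=m_1 .$$

Since the system is balanced, Minkowski's inequality in the plane gives

$$m_1=\sum_kh_Q(a_k')=2V_2(M',Q)\ge2\sqrt{|M'|\,|Q|}.$$

By (4.3) and Lemma 4.1,

$$V_g(a)=\sum_kh_Q(a_k')(\phi_k-\phi_1)\le2|M'|\,m_1.$$

As $|K|=|Q|/3$, it follows that $V_g(a)|K|\le m_1^3/6$. This is the hypothesis of (3.7) with $\kappa=9/2$. $\square$

## §5. The tetrahedron

**Theorem 5.1.** *Every tetrahedron $T$ satisfies (1.5).*

*Proof.* We may assume that $T$ is regular, with $b_1=\dots=b_4=1$. For a balanced system of four vectors,

$$|V_g(a)|=|\det(a_1,a_2,a_3)\,f_{1234}|=\frac92|M(a)|^2\,|f_{1234}|.$$

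In Lemma 3.2 the polytope $M(a)$ is homothetic to $T$, so equality holds in (4.1). Then (3.5) gives

$$A(T)^2=\frac{2\pi^2}{v\,|f_{1234}|}\,|T|.$$

It remains to show that $|f_{1234}|=1$ for a suitable choice of the $L_\varepsilon$.

*Symmetric maximizers.* Let $\Gamma$ be the symmetry group of $T$, which is generated by reflections. Among the maximizers of $J_\varepsilon$ choose one minimizing $\int_L|x|^2$. Steiner symmetrization in a mirror of $\Gamma$ does not decrease $J_\varepsilon$, because $\psi$ is convex and invariant. It strictly decreases $\int_L|x|^2$ unless $L$ is already symmetric. So $L_\varepsilon$ is $\Gamma$-invariant.

The mirrors divide both the unit sphere $S^2$ and $\partial L_\varepsilon$ into 24 triangles. Map one spherical triangle conformally onto the corresponding triangle of $\partial L_\varepsilon$, preserving the vertices, and extend by Schwarz reflection. This gives an equivariant conformal identification of $S^2$ with $\partial L_\varepsilon$ which preserves each chamber.

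By (3.6) the four caps are disjoint for small $\varepsilon$. Hence $\sigma_k$, viewed on $S^2$, is supported in the spherical triangle

$$Z_k=\{p\in S^2\mid n_k\cdot p\ge n_j\cdot p\text{ for all }j\}.$$

Along a subsequence $\sigma_k\to mw_k$ weakly, where $m=A(T)/2$ and $w_k$ is a probability measure on $Z_k$.

We claim that $w_k$ is the point mass at $n_k$. The points $n_k$ span a regular ideal tetrahedron, and the volume (3.1) is continuous at distinct points. So the claim gives $|f_{1234}|=1$.

*The limit conormal.* By equivariance the mean of the conormal over $S^2$ is zero. So by (2.2) the conormals converge in $W^{1,p}(S^2)$, for every $p<2$, to

$$\nu=m\sum_kU_kn_k,\qquad U_k(p)=-\frac1{2\pi}\int\log|p-q|\,dw_k(q).$$

Take $n_4=(0,0,1)$. The horizontal part $\nu'=(\nu_1,\nu_2)$ involves only $U_1,U_2,U_3$. It is therefore smooth near $n_4$, and it vanishes at $n_4$ by symmetry.

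The component of $\nu'$ along $e=n_1-n_2$ is a positive multiple of $U_1-U_2$, and

$$\partial_e(U_1-U_2)(n_4)=\frac1\pi\int\frac{e\cdot q}{|n_4-q|^2}\,dw_1(q).$$

The integrand is nonnegative on $Z_1$ and vanishes only on one side of this triangle. The measure $w_1$ is invariant under the permutations of the three sides, and these have no common point. So $w_1$ is not concentrated on one side, and the derivative is positive.

The differential of $\nu'$ at $n_4$ commutes with the stabilizer of $n_4$. In the stereographic coordinate $\xi$ centred at $n_4$ we thus have

$$\nu'=\alpha\xi+O(|\xi|^2),\qquad\alpha\in\mathbf R\setminus\{0\}.$$

*Concentration.* By (2.2), the height $x_3$ on $\partial L_\varepsilon$ satisfies

$$dx_3=\nu_1*d\nu_2-\nu_2*d\nu_1,$$

where for the moment $\nu$ denotes the conormal of $L_\varepsilon$. The right hand side converges in $L^1$. So, along a subsequence, the heights converge in $W^{1,1}(S^2)$ to a function $y\le1$ satisfying the same equation with the limit conormal. Near $n_4$ this gives

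$$y=y(n_4)-\tfrac12\alpha^2|\xi|^2+O(|\xi|^3).$$

In particular $y<1$ on every sufficiently small circle about $n_4$.

Along a further subsequence the convergence is uniform on almost every such circle. The cap $\{x_3\ge1\}$ of $\partial L_\varepsilon$ is connected, and by symmetry it contains the point corresponding to $n_4$. So for small $\varepsilon$ it lies inside the circle. Hence $w_4$ is the point mass at $n_4$, and the claim follows by symmetry. $\square$

This completes the proof of Theorem A.

## §6. Local minimality of the simplex

In this section $d\ge2$ is arbitrary, and $T$ is a regular simplex centred at the origin.

**Lemma 6.1.** *There is a convex body $L\subset T$ with $\Omega(L)=A(T)$ which contains the origin in its interior and meets $\partial T$ only at centroids of facets.*

*Proof.* As in Section 5, Steiner symmetrization gives a maximizer $L$ invariant under the symmetry group of $T$. The stabilizer of a facet acts irreducibly on the directions of that facet. So if $L$ meets a facet at a point other than its centroid, then $\partial L$ contains a flat piece of dimension $d-1$. We show that this is impossible.

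Let $q$ be the gauge function of $L$. For almost every $\theta\in S^{d-1}$, the Gauss curvature at $\theta/q(\theta)$ is $(q/|Dq|)^{d+1}\det(\partial^2q|_{\theta^\perp})$. The area element there is $q^{-d}|Dq|\,d\theta$. Hence

$$\Omega(L)=\int_{S^{d-1}}q^{1-d}\det\big(\partial^2q|_{\theta^\perp}\big)^{1/(d+1)}\,d\theta .$$

Replace $q$ by $q+\varepsilon|x|$, which is the gauge of a smaller convex body. The factor $q^{1-d}$ changes by a relative amount $O(\varepsilon)$. The determinant does not decrease anywhere, and over the flat piece it rises from $0$ to $\varepsilon^{d-1}$. So the new affine area is at least

$$(1-C\varepsilon)\,\Omega(L)+c\,\varepsilon^{(d-1)/(d+1)}.$$

For small $\varepsilon$ this exceeds $\Omega(L)$, a contradiction. $\square$

*Proof of Theorem C.* We compare first order changes, as Kim and Reisner [10] do for the volume product. Suppose there are bodies $K_j$ converging to a simplex, none of them a simplex, whose ratios (1.3) do not exceed that of $T$.

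After affine maps we may assume that $T$ is a simplex of least volume containing $K_j$. Then $\eta_j=|T\setminus K_j|$ is positive and tends to zero, and $K_j\to T$. By a theorem of Klee [11], $K_j$ contains the centroids of the facets of $T$.

Let $L$ be as in Lemma 6.1, and let $\tau_j$ be the maximum of $(h_L-h_{K_j})^+$ on the unit sphere. We claim that

$$\tau_j=o(\eta_j). \tag{6.1}$$

It suffices to consider indices with $\tau_j>0$. Let the maximum be attained at $u_j$, and choose $x_j\in L$ with $u_j\cdot x_j=h_L(u_j)$. Every limit point of $(x_j)$ lies in $L\cap\partial T$. So we may assume that $x_j$ tends to the centroid $p$ of a facet, and that $u_j$ tends to its normal $n$.

Let $w_j$ be the component of $u_j$ orthogonal to $n$. Since $p\in K_j$ and $n\cdot(x_j-p)\le0$, for large $j$ we have

$$\tau_j\le u_j\cdot(x_j-p)\le|w_j|\,|x_j-p|=o(|w_j|).$$

Fix a small $\rho>0$, and consider the points $y\in T$ with

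$$|y-p|\le\rho,\qquad w_j\cdot(y-p)\ge\tfrac12\rho|w_j|,\qquad n\cdot(p-y)\le\tfrac14\rho|w_j|.$$

They form a set of volume at least $c|w_j|$. For large $j$ they satisfy

$$u_j\cdot y\ge u_j\cdot p+\tfrac14\rho|w_j|>u_j\cdot x_j>h_{K_j}(u_j),$$

and so lie outside $K_j$. Thus $\eta_j\ge c|w_j|$, which proves (6.1).

Now $(1-C\tau_j)L\subset K_j$. Therefore $A(K_j)\ge(1-o(\eta_j))A(T)$, while $|K_j|=|T|-\eta_j$. For large $j$ the ratio (1.3) is then strictly larger for $K_j$ than for $T$, a contradiction. $\square$

## §7. Final remarks

*Remark 7.1.* The only property of hyperbolic volume used in Section 4 is the bound $|f_{ijkl}|\le1$. By (3.7), the extremality of the tetrahedron would follow if Theorem 4.1 held with the constant $9/2$ for all $r$. Our proof gives this constant whenever some facet of the extremal polytope meets all the others. The loss comes from estimating the remaining facets by (4.9). We do not know whether the constant $9/2$ is valid for every admissible array.

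*Remark 7.2.* Sections 2 to 5 are specific to surfaces. They use the conformal invariance of the equation for the conormal, as well as two dimensional regularity theory. For $d\ge4$ we have only the local result of Theorem C.

## References

[1] A.D. Aleksandrov, Smoothness of the convex surface of bounded Gaussian curvature, Dokl. Akad. Nauk SSSR, 36 (1942), 195–199.

[2] K. Ball, Volume ratios and a reverse isoperimetric inequality, J. London Math. Soc., 44 (1991), 351–359.

[3] I. Bárány, Affine perimeter and limit shape, J. Reine Angew. Math., 484 (1997), 71–84.

[4] I. Bárány, Sylvester's question: the probability that $n$ points are in convex position, Ann. Probab., 27 (1999), 2020–2034.

[5] D. Burago and S. Ivanov, Minimality of planes in normed spaces, Geom. Funct. Anal., 22 (2012), 627–638.

[6] E. Calabi, Hypersurfaces with maximal affinely invariant area, Amer. J. Math., 104 (1982), 91–126.

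[7] O. Giladi, H. Huang, C. Schütt and E.M. Werner, Constrained convex bodies with extremal affine surface areas, J. Funct. Anal., 279 (2020); arXiv:1908.07897.

[8] A.B. Goncharov, Polylogarithms, regulators, and Arakelov motivic complexes, J. Amer. Math. Soc., 18 (2005), 1–60.

[9] D. Hug, Contributions to affine surface area, Manuscripta Math., 91 (1996), 283–301.

[10] J. Kim and S. Reisner, Local minimality of the volume-product at the simplex, Mathematika, 57 (2011), 121–134.

[11] V. Klee, Facet-centroids and volume minimization, Studia Sci. Math. Hungar., 21 (1986), 143–147.

[12] A.-M. Li, U. Simon and G. Zhao, Global affine differential geometry of hypersurfaces, de Gruyter, Berlin, 1993.

[13] E. Lutwak, Extended affine surface area, Adv. Math., 85 (1991), 39–68.

[14] J. Milnor, Hyperbolic geometry: the first 150 years, Bull. Amer. Math. Soc., 6 (1982), 9–24.

[15] C. Saroglou, Volumes of projection bodies of some classes of convex bodies, Mathematika, 57 (2011), 329–353.

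[16] R. Schneider, Convex bodies: the Brunn–Minkowski theory, 2nd edition, Cambridge University Press, 2014.

[17] W.M. Sheng, N.S. Trudinger and X.-J. Wang, Enclosed convex hypersurfaces with maximal affine area, Math. Z., 252 (2006), 497–510.

[18] N.S. Trudinger and X.-J. Wang, The affine Plateau problem, J. Amer. Math. Soc., 18 (2005), 253–289.

[19] D. Zagier, The dilogarithm function, in *Frontiers in number theory, physics, and geometry II*, Springer, Berlin, 2007, 3–65.
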